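\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\Sing}{{\rm Sing}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\MW}{{\rm MW}}
\newcommand{\hol}{{\rm hol}}
\newcommand{\id}{{\rm id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ol}{\overline}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\begin{document}
\title{Periodic points on Veech surfaces and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"oller showed that the difference of two periodic points on a Veech
surface is torsion in the factor of the Jacobian that has real
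multiplication by the trace field. We give a short proof, including the
construction of this factor, by classical function theory. It rests on the
maximum principle and on one estimate, obtained by averaging over a flat
cylinder.
\newline
We also recover the finiteness of the set of periodic points, when the trace
field is not $\QQ$, and the finiteness of the Mordell-Weil group.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\omega \neq 0$ be a holomorphic one-form on a compact Riemann surface
$X$. The derivatives of the affine diffeomorphisms of $(X,\omega)$ make up a
discrete group $\Gamma \subset \SL_2(\RR)$, and $(X,\omega)$ is a
{\em Veech surface} when $\Gamma$ is a lattice. A point of $X$ is
{\em periodic} if the affine diffeomorphisms move it to only finitely many
places. Write $K$ for the trace field of $\Gamma$ and $r=[K:\QQ]$. The
Jacobian of a Veech surface has an $r$-dimensional quotient $A$ with real
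multiplication by $K$ (\cite{Mo06a}). We give a new proof of the main theorem
of \cite{Mo06b} (Thm.\ 3.3 there):
\par\smallskip
{\bf Theorem \ref{main}:} {\em If $P$ and $Q$ are periodic points of a Veech
surface, then $Q-P$ has finite order in $A$. If $r>1$, the set of periodic
points is finite.}
\par\smallskip
M\"oller constructs $A$ from Deligne's semisimplicity theorem. He then uses
N\'eron models, Higgs bundles and Zucker's Hodge theory with degenerating
coefficients to show that $A$ has finite Mordell-Weil group over the
Teichm\"uller curve. This gives the torsion statement, and the Manin-Mumford
conjecture gives the finiteness statement. The closest earlier proof to ours
is that of Filip (\cite{Fi16b}), who extends the torsion theorem to all
affine invariant manifolds. He builds on his semisimplicity theorem
(\cite{Fi16a}) and splits a variation of mixed Hodge structures by means of
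the negative curvature of Hodge bundles.
\par
Our proof uses no theorem on variations of Hodge structures and no
degenerate fibres. Let $N$ be the logarithm of the multitwist at a cusp
$\tau=i\infty$, suitably scaled. We show that, for a fixed relative cycle
$\gamma$, holomorphic forms of norm one have bounded periods on
$\gamma-\tau N\gamma$, while their periods on $N\gamma$ tend to zero. The
maximum principle is then applied twice. Applied to a $2\times 2$ determinant
of periods it produces $A$. Applied to a single relative period it shows
that $Q-P$ is torsion.
\par
The Mordell-Weil group plays no role in this argument. For completeness we
show that its finiteness (\cite{Mo06b} Thm.\ 3.1) also follows from the
maximum principle, this time with the help of the N\'eron model:
\par\smallskip
{\bf Theorem \ref{MW}:} {\em Over any finite unramified cover of the
Teichm\"uller curve, the family of the factors $A$ has only finitely many
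algebraic sections.}
\par\smallskip
The applications to genus two in \cite{Mo06b} are not discussed here.
\par\smallskip
{\bf Origin of the ideas.}
\newline
Subharmonicity of the norm of an invariant tensor is the mechanism behind the
theorem of the fixed part of Griffiths, Deligne and Schmid (see \cite{Sc73}).
The vanishing of sections of a negative bundle, of which Lemma
\ref{liouville} is a scalar form, is used in both \cite{Mo06b} and
\cite{Fi16b}. Lemma \ref{cusp} is a weak form of the asymptotics in the
nilpotent orbit theorem (\cite{Sc73}), and its proof starts from the picture
of a Strebel ray in \cite{Ma75}. What we add is a direct proof of this
estimate, valid for relative cycles, and the observation that it suffices for
both steps.
\newline
That relative periods lie in the rational span of the absolute ones is known
from \cite{KS00} and \cite{McM03}. The finiteness of the set of periodic
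points is due to Gutkin, Hubert and Schmidt (\cite{GHS03}, see also
\cite{CEFL}), and we use their remark that such points have rational height in
a cylinder. The function $\Phi$ in Section \ref{secMW} comes from Mok's
treatment of elliptic modular surfaces (\cite{Mok91}, see also \cite{MN22}).
\par\smallskip
{\bf Contents.}
\newline
Section \ref{secprelim} lists the three standard facts on which the proof of
Theorem \ref{main} relies. Section \ref{seccusp} contains the estimate at the
cusps. We construct $A$ in Section \ref{secfactor} and prove Theorem
\ref{main} in Section \ref{secper}. Section \ref{secMW} deals with the
Mordell-Weil group.
\par\smallskip
{\bf Some notation.}
\newline
We write $\alpha(\gamma)=\int_\gamma\alpha$, where $\gamma$ may have complex
coefficients, and $\langle\cdot,\cdot\rangle$ for the cup product on $H^1(X)$.
The space $\Omega(X)$ of holomorphic one-forms carries the norm
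$\|\alpha\|^2=\frac i2\int_X\alpha\wedge\ol\alpha$. As a subspace of
$H^1(X,\CC)$ it is its own orthogonal complement for the cup product, and it
contains no non-zero real class.

\section{Veech surfaces and their families} \label{secprelim}

Fix a Veech surface $(X,\omega)$ with $\omega=dx+i\,dy$. As in \cite{Mo06b}
we allow marked points: $\Sing$ is a non-empty finite set containing the
zeros of $\omega$, the group $\Aff$ consists of the orientation-preserving
affine diffeomorphisms that permute $\Sing$, and $\Gamma=D(\Aff)$ is a
lattice.
\par\smallskip
{\bf The family of surfaces.}
\newline
For $\tau\in\HH$ let $X_\tau$ be the surface $X$ with the complex structure
for which $\omega_\tau=dx+\tau\,dy$ is holomorphic. A change of the flat
coordinates $(x,y)$ by an element of $\GL_2^+(\RR)$ merely reparametrises this
family by a M\"obius transformation and rescales the forms $\omega_\tau$. We
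prove our statements for all $\tau$, and may thus make such changes freely.
\par
Each $\psi\in\Aff$ is a biholomorphic map $X_\tau\to X_{\psi\tau}$, where
$\Aff$ acts on $\HH$ through the conjugate of $\Gamma$ by
${\rm diag}(1,-1)$. Throughout, $\Sigma\supset\Sing$ denotes a finite set of
periodic points, and $G\subset\Aff$ a subgroup of finite index that fixes
$\Sigma$ pointwise and has no elliptic elements. Such a $G$ exists for every
$\Sigma$. The quotient $C=\HH/G$ is a compact Riemann surface with finitely
many points, the {\em cusps}, removed. We regard $H_1(X)$ as a subgroup of
$H_1(X,\Sigma)$. It contains $\psi_*\gamma-\gamma$ for all $\psi \in G$ and all
$\gamma\in H_1(X,\Sigma)$.
\par
The charts $(\tau,x+\tau y)$, with a root extracted at the zeros of $\omega$,
make $(X_\tau)$ a holomorphic family in which each point of $X$ is a
holomorphic section. Fix a symplectic basis of $H_1(X,\ZZ)$. Call a family of
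forms $\alpha_\tau\in\Omega(X_\tau)$ {\em normalised} if its vector $v$ of
periods on the first half of this basis does not depend on $\tau$. Any
holomorphic form on any $X_\tau$ belongs to a unique normalised family. The
holomorphic dependence of abelian integrals on parameters (\cite{Be61}) and
Riemann's bilinear relations give:
\par\smallskip
{\bf (F1)} {\em If $\alpha_\tau$ is normalised, then $\alpha_\tau(\gamma)$ is
holomorphic in $\tau$ for each $\gamma\in H_1(X,\Sigma)$. In particular the
period matrix $\Pi(\tau)$ is holomorphic, and
$\|\alpha_\tau\|^2=\ol v^{\,T}\im\Pi(\tau)\,v$ is harmonic.}
\par\smallskip
{\bf Holonomy.}
\newline
Put $\hol(\gamma)=(\int_\gamma dx,\int_\gamma dy)$. Let $\Lambda$ be the image
and $Z$ the kernel of $\hol:H_1(X,\ZZ)\to\RR^2$.
\par\smallskip
{\bf (F2)} {\em The rational span $\Lambda_\QQ\subset\RR^2$ is a
two-dimensional vector space over $K$ {\rm (\cite{KS00})}, and $K$ is totally
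real {\rm (\cite{HL06} Thm.\ 1.1)}.}
\par\smallskip
Both are proved there by linear algebra. We choose coordinates with
$\Lambda_\QQ=K^2$, so that $\Gamma\subset\SL_2(K)$. For an embedding
$\sigma:K\to\RR$, let $a^\sigma,b^\sigma\in H^1(X,\RR)$ be the classes obtained
by applying $\sigma$ to the periods of $dx$ and $dy$. Since distinct
embeddings are linearly independent, these $2r$ classes form a basis of the
annihilator of $Z$. An element $\psi\in\Aff$ preserves the plane
$V^\sigma=\RR a^\sigma\oplus\RR b^\sigma$ and acts on it through the matrix
$\sigma(D\psi)$.
\par\smallskip
{\bf Cusps.}
\newline
A parabolic element of $\SL_2(K)$ has an eigenvector in $K^2$. Hence any given
cusp can be moved to $\tau=i\infty$ by a coordinate change in $\SL_2(K)$, which
does not affect the planes $V^\sigma$. We do so whenever we work at a cusp.
The last fact is due to Veech (\cite{Ve89}, see also \cite{HL06} \S 2.3).
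\par\smallskip
{\bf (F3)} {\em The curve $C$ has at least one cusp. If $i\infty$ is a cusp,
the horizontal leaves issuing from $\Sigma$ form a finite graph $S$ with
vertex set $\Sigma$, whose complement is a union of cylinders
$(\RR/w\ZZ)\times(0,h)$. There are $t>0$ and $T\in G$ such that $T$ is the
identity on $S$ and $T(x,y)=(x+ty,y)$ on each cylinder.}

\section{Periods near a cusp} \label{seccusp}

With the notation of (F3), put $N=(T_*-1)/t$, acting on $H_1(X,\Sigma;\CC)$.

\begin{Lemma} \label{cusp}
Fix $\gamma\in H_1(X,\Sigma;\CC)$. Then, uniformly for $\im\tau\geq1$ and
$\alpha\in\Omega(X_\tau)$,
$$\alpha(\gamma-\tau N\gamma)=O(\|\alpha\|)\quad\text{and}\quad
\alpha(N\gamma)=O\bigl(\|\alpha\|/\sqrt{\im\tau}\bigr).$$
\end{Lemma}

{\bf Proof:} In the metric $|\omega_\tau|$ the edges of $S$ have constant
lengths and the cylinders have heights $h\im\tau\geq h$. For a small fixed
$\varepsilon$, the $\varepsilon$-neighbourhood of $S$ therefore consists of
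$S$ and of straight collars of height $\varepsilon$ attached to it. Up to a
conformal isometry that is the identity on $S$, it does not depend on $\tau$.
Cauchy's estimates on this fixed neighbourhood of the compact set $S$ give
\begin{equation} \label{graph}
\int_S|\alpha|=O(\|\alpha\|).
\end{equation}
The relative homology is generated by the edges of $S$ together with one
segment crossing each cylinder from bottom to top. For an edge we have
$N\gamma=0$, and (\ref{graph}) is the claim.
\par
Suppose that $\gamma$ crosses the cylinder $(\RR/w\ZZ)\times(0,h)$ with core
curve $c$. As $T$ twists this cylinder $th/w$ times, $N\gamma=(h/w)\,c$. Write
$\alpha=\varphi\,\omega_\tau$. Every horizontal circle has period $\alpha(c)$,
so
\begin{equation} \label{mean}
\alpha(N\gamma)=\frac1w\int_0^h\!\!\int_0^w\varphi\,dx\,dy .
\end{equation}
Since $\im\tau\iint|\varphi|^2\,dx\,dy\leq\|\alpha\|^2$, the second estimate
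follows by Cauchy-Schwarz.
\par
For each $x\in[0,w]$, the path $\gamma$ is homotopic to the vertical segment
$\{x\}\times[0,h]$, preceded and followed by paths of bounded length along the
boundary circles. Hence, by (\ref{graph}),
$$\alpha(\gamma)=\tau\int_0^h\varphi(x,y)\,dy+O(\|\alpha\|)$$
uniformly in $x$. Averaging over $x$ and comparing with (\ref{mean}) gives the
first estimate.
\hfill $\Box$

\section{The factor with real multiplication} \label{secfactor}

This section reproves what is needed from \cite{Mo06a}.

\begin{Prop} \label{eigen}
For each $\sigma$ and $\tau$ there is a unique $f_\sigma(\tau)\in\CC$ such that
$a^\sigma+f_\sigma(\tau)\,b^\sigma$ is the class of a form
$\omega^\sigma_\tau\in\Omega(X_\tau)$. The periods of $\omega^\sigma_\tau$ on
$H_1(X,\Sigma)$ are holomorphic in $\tau$, and $\|\omega^\sigma_\tau\|^2$ is a
non-constant harmonic function.
\end{Prop}

{\bf Proof:} Let $E\subset H_1(X,\RR)$ be the Poincar\'e dual of $V^\sigma$.
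Choose a basis $e_1,e_2$ of $E$ and put
$$B(\alpha,\beta)=\det\begin{pmatrix}\alpha(e_1)&\beta(e_1)\\
\alpha(e_2)&\beta(e_2)\end{pmatrix},\qquad
M(\tau)=\max_{\alpha,\beta\in\Omega(X_\tau)\smallsetminus\{0\}}
\frac{|B(\alpha,\beta)|}{\|\alpha\|\,\|\beta\|}.$$
The function $M$ is continuous. It descends to $C$, because $G$ acts on $E$
with determinant one. By (F1), for non-zero normalised families the function
$$\log|B(\alpha_\tau,\beta_\tau)|-\tfrac12\log\|\alpha_\tau\|^2
-\tfrac12\log\|\beta_\tau\|^2$$
is subharmonic or identically $-\infty$. Being the supremum of the
exponentials of these functions, $M$ is subharmonic.
\par
At a cusp, $T$ acts on $E$ as a non-trivial unipotent map, so $E$ has a basis
of the form $e,Ne$. After a row operation we see that $B(\alpha,\beta)$ is a
fixed multiple of
$$\det\begin{pmatrix}\alpha(e-\tau Ne)&\beta(e-\tau Ne)\\
\alpha(Ne)&\beta(Ne)\end{pmatrix}.$$
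By Lemma \ref{cusp}, $M$ tends to zero at every cusp. The maximum principle
gives $M=0$.
\par
Thus $e_1$ and $e_2$ are linearly dependent as functionals on
$\Omega(X_\tau)$. In other words, some non-zero class in $V^\sigma\otimes\CC$
is orthogonal to $\Omega(X_\tau)$ for the cup product, and so lies in
$\Omega(X_\tau)$. The real class $b^\sigma$ does not lie in $\Omega(X_\tau)$.
This proves the existence and uniqueness of $f_\sigma(\tau)$.
\par
Near any point of $\HH$ there is a normalised family with
$\langle b^\sigma,\alpha_\tau\rangle\neq0$, and then
$f_\sigma=-\langle a^\sigma,\alpha_\tau\rangle/
\langle b^\sigma,\alpha_\tau\rangle$ is holomorphic. Hence $\omega^\sigma_\tau$
is a combination of normalised families with holomorphic coefficients, and its
relative periods are holomorphic by (F1). Finally
$$\|\omega^\sigma_\tau\|^2=\langle a^\sigma,b^\sigma\rangle\,
\im f_\sigma(\tau)$$
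is harmonic. If it were constant, $f_\sigma$ would be a non-real constant and
$T$ would preserve the line spanned by $a^\sigma+f_\sigma b^\sigma$. But the
only eigenline of a non-trivial real unipotent $2\times2$ matrix is real.
\hfill $\Box$
\par\smallskip
The forms $\omega^\sigma_\tau$ and their complex conjugates are a basis of the
annihilator of $Z$ in $H^1(X,\CC)$. Consequently the period vectors
$(\omega^\sigma_\tau(c))_\sigma$, for $c\in H_1(X,\ZZ)$, form a lattice in
$\CC^r$, and
$$A_\tau=\CC^r\Big/\Bigl\{\bigl(\sigma(\lambda_1)+f_\sigma(\tau)\,
\sigma(\lambda_2)\bigr)_\sigma\;:\;(\lambda_1,\lambda_2)\in\Lambda\Bigr\}$$
is an $r$-dimensional quotient of $\Jac(X_\tau)$. The diagonal action of $K$
on $\CC^r$ gives it real multiplication. Since
$H^1(A_\tau,\RR)=\bigoplus_\sigma V^\sigma$, it is the factor that is defined,
up to isogeny, in \cite{Mo06a} and \cite{Mo06b}.

\section{Periodic points} \label{secper}

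\begin{Thm} \label{main}
Let $P$ and $Q$ be periodic points. Then the image of the divisor class $Q-P$
in $A_\tau$ is torsion, for every $\tau$. If $r>1$, there are only finitely
many periodic points.
\end{Thm}

\begin{Lemma} \label{liouville}
Let $u:\HH\to\CC$ be holomorphic. If $|u(\tau)|/\|\omega^\sigma_\tau\|$ is
$G$-invariant and bounded near each cusp, then $u=0$.
\end{Lemma}

{\bf Proof:} The function $|u|^2/\|\omega^\sigma_\tau\|^2$ is subharmonic, as
one sees by taking its logarithm. It is bounded on the punctured compact
surface $C$, hence equal to a constant $k$. Then
$|u|^2=k\|\omega^\sigma_\tau\|^2$ is harmonic, and $\Delta|u|^2=4|u'|^2$ shows
that $u$ is constant. As $\|\omega^\sigma_\tau\|$ is not constant, $k=0$.
\hfill $\Box$
\par\smallskip
{\bf Proof of the theorem:} {\em Torsion.} Choose $\Sigma$ to contain $P$ and
$Q$, and let $\gamma$ be a path from $P$ to $Q$. For a hyperbolic $\psi\in G$
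we have $D\psi-1\in\GL_2(K)$ and
$$(D\psi-1)\,\hol(\gamma)=\hol(\psi_*\gamma-\gamma)\in\Lambda .$$
So $\hol(\gamma)\in K^2=\Lambda_\QQ$, and there are $n\geq1$ and
$c\in H_1(X,\ZZ)$ with $n\,\hol(\gamma)=\hol(c)$. We claim that, for any such
$n$ and $c$,
\begin{equation} \label{relation}
n\,\omega^\sigma_\tau(\gamma)=\omega^\sigma_\tau(c)\quad
\text{for all $\sigma$ and $\tau$.}
\end{equation}
This implies that $n(Q-P)$ vanishes in $A_\tau$.
\par
Put $\delta=n\gamma-c$ and $u(\tau)=\omega^\sigma_\tau(\delta)$. For every
$\psi\in G$ the cycle $\psi_*\delta-\delta$ is absolute and has holonomy zero.
It therefore lies in $Z$, on which all the forms $\omega^\sigma_\tau$ vanish.
This has two consequences. First,
$u(\psi\tau)=(\psi^*\omega^\sigma_{\psi\tau})(\delta)$. The form
$\psi^*\omega^\sigma_{\psi\tau}$ has the same norm as
$\omega^\sigma_{\psi\tau}$, and by uniqueness it is a multiple of
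$\omega^\sigma_\tau$. So $|u|/\|\omega^\sigma_\tau\|$ is $G$-invariant. Second,
at each cusp $\omega^\sigma_\tau(N\delta)=0$, and Lemma \ref{cusp} gives
$$u(\tau)=\omega^\sigma_\tau(\delta-\tau N\delta)
=O(\|\omega^\sigma_\tau\|).$$
By Lemma \ref{liouville} we have $u=0$, which is (\ref{relation}).
\par\smallskip
{\em Finiteness.} Apply (F3) with $\Sigma=\Sing$. Fix $\tau$ and one of the
cylinders, with core curve $c$. As $r>1$, some non-zero linear combination
$\alpha$ of the $\omega^\sigma_\tau$ satisfies $\alpha(c)=0$. It has a
continuous primitive $F$ on the closed cylinder $(\RR/w\ZZ)\times[0,h]$.
\par
Suppose there is a periodic point at height $y\in(0,h)$. Then $ty/w$ is
rational, say with denominator $n$, and the $T$-orbit of the point consists of
$n$ equally spaced periodic points on a horizontal circle. The arc $\gamma$
between two neighbours satisfies $n\,\hol(\gamma)=\hol(c)$. By
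(\ref{relation}), $F$ is constant on the orbit. If infinitely many heights
occurred, the denominators would be unbounded, and a sequence of these orbits
would converge to a whole horizontal circle. Then $F$ would be constant on
that circle, which forces $\alpha=0$.
\par
So the periodic points lie on $S$ and finitely many horizontal circles, that
is, on finitely many compact horizontal segments. The same holds for a second
parabolic direction, and the two systems of segments meet in a finite set.
\hfill $\Box$

\section{The Mordell-Weil group} \label{secMW}

\begin{Thm} \label{MW}
Let $C_1$ be a finite unramified cover of the Teichm\"uller curve of
$(X,\omega)$ over which the universal family exists, and let $A_1/C_1$ be the
family of the factors $A_\tau$. Then the group $\MW(A_1/C_1)$ of its algebraic
sections is finite.
\end{Thm}

Passing to a further cover can only enlarge this group. After adding a level
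structure we may thus assume that the base is $C=\HH/G$, that $G$ acts freely
on $\HH$, and that the monodromies at the cusps are unipotent. The quotient of
the family $(X_\tau)$ by $G$ then has a regular semistable model
$\pi:\ol{\mathcal X}\to\ol C$. We use one further standard fact
(\cite{BLR90} \S 8.4 and \S 9.5):
\par\smallskip
{\bf (F4)} {\em The smooth group scheme $\Pic^0(\ol{\mathcal X}/\ol C)$ is the
identity component of the N\'eron model of the relative Jacobian. In
particular, each algebraic section of the Jacobian over $C$ has a positive
multiple that extends to it. Its bundle of Lie algebras is dual to
$\pi_*\omega_{\ol{\mathcal X}/\ol C}$.}
\par\smallskip
A section $s$ of $A_1/C$ lifts to a holomorphic map
$(z_\sigma):\HH\to\CC^r$, which is unique up to the period vector of an
element of $\Lambda$. At a cusp, let $t$ now denote its width and
$q=\exp(2\pi i\tau/t)$ the local coordinate.

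\begin{Lemma} \label{lift}
After replacing $s$ by a positive multiple, there is for each cusp a lift
whose components $z_\sigma$ are holomorphic functions of $q$ at $q=0$.
\end{Lemma}

{\bf Proof:} The stabiliser of the cusp fixes $b^\sigma$ and changes
$a^\sigma$ by multiples of $b^\sigma$. By uniqueness it preserves the family
$\omega^\sigma_\tau$, which thus descends to the punctured $q$-disc. Harnack's
inequality gives $\|\omega^\sigma_\tau\|^2=O(\log(1/|q|))$. Near a smooth point
of the special fibre, the coefficient of $\omega^\sigma_\tau$ in local
coordinates is $O(\|\omega^\sigma_\tau\|)$, so its singularity along $q=0$ is
removable. Hartogs' theorem takes care of the nodes. Hence $\omega^\sigma$ is a
holomorphic section of $\pi_*\omega_{\ol{\mathcal X}/\ol C}$ near $q=0$.
\par
By Poincar\'e reducibility and (F4), a multiple of $s$ comes from a section of
$\Pic^0(\ol{\mathcal X}/\ol C)$. The exponential map of this family of
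connected commutative groups is surjective and locally biholomorphic. Near
$q=0$ the section is therefore $\exp(\zeta)$ for a holomorphic section $\zeta$
of the Lie algebra bundle. Take $z_\sigma=\zeta(\omega^\sigma)$.
\hfill $\Box$
\par\smallskip
{\bf Proof of the theorem:} We first show that every section $s$ is torsion,
and may assume that $s$ is as in Lemma \ref{lift}. Choose a lift and write
$z_\sigma=\xi^\sigma_1+f_\sigma\,\xi^\sigma_2$ with
$\xi^\sigma=(\xi_1^\sigma,\xi_2^\sigma):\HH\to\RR^2$. Thus $z_\sigma(\tau)$ is
the period of $\omega^\sigma_\tau$ on the element
$\xi(\tau)=(\xi^\sigma(\tau))_\sigma$ of $(H_1(X,\ZZ)/Z)\otimes\RR$. Since $s$
is defined over $C$, there are $\lambda_\psi\in\Lambda$ with
\begin{equation} \label{cocycle}
\xi^\sigma(\psi\tau)=\sigma(D\psi)\,\xi^\sigma(\tau)+\sigma(\lambda_\psi)
\quad\text{for all $\psi\in G$ and all $\sigma$.}
\end{equation}
\par
Consider $\sigma=\id$, for which $f_\id(\tau)=\tau=\tau_1+i\tau_2$. Put
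$z=z_\id$, $v=\im z$ and $\partial_2=\partial/\partial\tau_2$, and let
$$\Phi=\tau_2\,|z'-v/\tau_2|^2=\tau_2|z'|^2-\partial_2(v^2)+v^2/\tau_2 .$$
Differentiating $z=\xi^\id_1+\tau\xi^\id_2$ gives
\begin{equation} \label{betti}
d\xi^\id_1+\tau\,d\xi^\id_2=(z'-v/\tau_2)\,d\tau,
\quad\text{hence}\quad
d\xi^\id_1\wedge d\xi^\id_2=\Phi\,\frac{d\tau_1\wedge d\tau_2}{\tau_2^2}.
\end{equation}
So $\Phi$ is unaffected by a change of the lift or a coordinate change in
$\SL_2(K)$, and by (\ref{cocycle}) it descends to $C$. By Lemma \ref{lift} it
tends to zero at the cusps. Moreover
$$\Delta(\tau_2|z'|^2)=4\tau_2|z''|^2+2\partial_2|z'|^2,\qquad
\Delta\partial_2(v^2)=2\partial_2|z'|^2,\qquad
\Delta(v^2/\tau_2)=2\Phi/\tau_2^2 ,$$
so that $\Delta\Phi=4\tau_2|z''|^2+2\Phi/\tau_2^2\geq0$. The maximum principle
gives $\Phi=0$, and by (\ref{betti}) the map $\xi^\id$ is constant. Applying
(\ref{cocycle}) to a hyperbolic $\psi$ shows that
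$\xi^\id\in K^2=\Lambda_\QQ$. Passing to a further multiple of $s$ and changing
the lift, we achieve $\xi^\id=0$. Then all $\lambda_\psi$ vanish.
\par
It now follows from (\ref{cocycle}) that each
$|z_\sigma|/\|\omega^\sigma_\tau\|$ is $G$-invariant. At a cusp, our lift
differs from a bounded one by the period vector of some
$(\lambda_1,\lambda_2)\in\Lambda$. Since $z_\id=0$, the function
$\lambda_1+\tau\lambda_2$ is bounded there. Hence $\lambda_2=0$ and all
$z_\sigma$ are bounded near the cusp. On the other hand
$\|\omega^\sigma_\tau\|\to\infty$ by the second estimate of Lemma \ref{cusp},
because the period on a core curve is the constant $\sigma(w)\neq0$. Lemma
\ref{liouville} gives $z_\sigma=0$ for all $\sigma$. So the original section
was torsion.
\par
Finally, a torsion section is given by a constant $\xi\in\Lambda_\QQ$, taken
modulo $\Lambda$. For a fixed hyperbolic $\psi\in G$, equation (\ref{cocycle})
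confines it to the finite group $(D\psi-1)^{-1}\Lambda/\Lambda$.
\hfill $\Box$

\end{document}
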